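# Dynamic lower envelopes from knockout tournaments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaplan, Mulzer, Roditty, Seiferth and Sharir showed that the lower envelope of bivariate functions with linear envelope complexity can be maintained with polylogarithmic update and query times. The known proofs rely on vertical shallow cuttings. We give a short proof that uses no cuttings and no three-dimensional decompositions, and that yields better bounds than the original theorem. We run the randomized divide-and-conquer algorithm for static envelopes $O(\log n)$ times, and each function remembers the first $O(\log^2 n)$ functions it is compared with. When a function is deleted, we reinsert the functions it remembers.

## 1. Introduction

Let $\mathcal F$ be a family of continuous functions $\mathbb R^2\to\mathbb R$ of constant description complexity. Assume that the lower envelope of any $m$ of them has $O(m)$ vertices, edges and faces. We want to maintain a set of $n$ functions from $\mathcal F$ under insertions and deletions. A query gives a point $q\in\mathbb R^2$ and asks for the functions that are lowest at $q$. For distance functions, this is dynamic planar nearest-neighbor search, for example under $L_p$ norms or additively weighted Euclidean distances.

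### Previous results

All entries below are asymptotic bounds. Update times are amortized, and in the last three rows they are also expected. The Davenport–Schinzel function $\lambda_s$ is slightly superlinear.

| | Insertion | Deletion | Query | Space |
|---|---|---|---|---|
| Agarwal, Efrat, Sharir [1] | $n^\varepsilon$ | $n^\varepsilon$ | $\log n$ | $n^{1+\varepsilon}$ |
| Kaplan et al. [9, Theorem 8.3] | $\log^5 n\,\lambda_s(\log n)$ | $\log^9 n\,\lambda_s(\log n)$ | $\log^2 n$ | $n\log^3 n$ |
| Liu [10] | $\log^2 n$ | $\log^4 n$ | $\log^2 n$ | $n\log n$ |
| This paper | $\log^4 n$ | $\log^7 n$ | $\log^2 n$ | $n\log^2 n$ |

Liu's bounds are the best known (see also [11]). Wang announced a further trade-off, but has since reported an error that invalidates it [14].

Both [9] and [10] construct *vertical shallow cuttings* for surfaces and use them in Chan's structure for planes [6], whose simplest presentation is in [7]. The cuttings are the hard part.

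- Kaplan et al. obtain them from relative approximations, a new bound on vertical decompositions of shallow levels, and a randomized incremental construction of those decompositions.
- Liu obtains cuttings of optimal size. He builds on the three-dimensional cuttings of [1] and proves a new random-sampling theorem to analyze them.

Chan's structure then needs a pruned hierarchy of such cuttings, with a conflict list and a deletion counter for each cell.

### What is new

We prove the main theorem of [9] in the following stronger form, under the same assumptions.

**Theorem 1.** *The lower envelope of a set of functions from $\mathcal F$ can be maintained with $O(\log^4 n)$ amortized expected time per insertion and $O(\log^7 n)$ amortized expected time per deletion, where $n$ is the current number of functions. Queries are always answered correctly, in $O(\log^2 n)$ worst-case deterministic time. The space is $O(n\log^2 n)$ in the worst case. The operations may depend on the structure's earlier random choices.*

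We do not match Liu's exponents. The contribution is the proof, which replaces the cuttings, their construction, the hierarchy and the counters by one lemma.

**Lemma 2 (guard lemma).** *Let $F\subseteq\mathcal F$ have $m$ elements. In $O(m\log^3 m)$ expected time and $O(m\log^2 m)$ space, we can compute a subset $K\subseteq F$ with $|K|\ge 3m/4$, its lower envelope, and for each $g\in F$ a set $N(g)\subseteq F$ of size $O(\log^2 m)$, such that:*

> **(G)** *If $h\in K$ is not lowest in $K$ at a point $q$, then some $g\in F$ satisfies $g(q)<h(q)$ and $h\in N(g)$.*

Say that $g$ *guards* $h$ if $h\in N(g)$. As long as no guard of $h$ is deleted, $h$ can be the answer to a query only where it is already lowest in $K$. The static envelope of $K$ therefore finds it. Since each function guards few others, a deletion disturbs few functions.

To my knowledge, the guard lemma and its proof in Section 4 are new. The other ideas have the following sources.

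- Computing envelopes by overlaying diagrams is standard [2].
- Setter, Sharir and Halperin [13] analyzed the version with random splits, using the Clarkson–Shor technique [8]. Section 3 includes a short proof.
- Setting overloaded functions aside, and handling deletions by reinsertion within the logarithmic method [4], are Chan's ideas [6]. Using one cumulative load threshold follows [9].

## 2. Setting and standard tools

Throughout, $\log x$ means $\log_2(x+2)$. A function $f\in S$ is *lowest in $S$ at $q$* if $f(q)\le g(q)$ for all $g\in S$.

We use the model and the general position assumption of [9, Section 3]. Algebraic operations on a constant number of functions take constant time. The *bisector* of $f$ and $g$ is $\{q:f(q)=g(q)\}$. General position gives the following.

- Each bisector splits into $O(1)$ points and open $x$-monotone arcs. We fix one such splitting.
- Two different bisectors meet in $O(1)$ points.
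- No four functions agree at a point.

Query points are arbitrary.

The *minimization diagram* $M(S)$ is the projection of the lower envelope of $S$. Its *cells* are its vertices, edges and faces. Each cell is labeled with the functions that are lowest on it, of which there are at most three. An edge with label $\{f,g\}$ is a maximal open subarc, of one of the fixed arcs of their bisector, on which $f$ and $g$ are the only lowest functions. By hypothesis, $M(S)$ has $O(|S|+1)$ cells. The diagram $M(\emptyset)$ is a single face with an empty label.

We use only three textbook facts, all about planar subdivisions whose edges are bisector arcs.

**(F1) Plane sweep** [3, 5]. Suppose two subdivisions have $s$ cells in total and $x$ isolated intersection points between their edges. Their overlay has $O(s+x)$ cells. It can be computed, and cut into $O(s+x)$ pieces of constant complexity, in $O((s+x)\log s)$ time and $O(s+x)$ space.

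**(F2) Point location** [12]. A subdivision with $s$ cells can be preprocessed in $O(s\log s)$ time and $O(s)$ space so that the cell containing a given point is found in $O(\log s)$ worst-case time.

**(F3) Arrangements.** Any $s$ bisectors cut the plane into $O(s^2+1)$ cells.

## 3. Tournaments

A *tournament* computes a minimization diagram as follows. Each function receives an independent, uniformly random infinite bit string, drawn lazily. A call on a set $S$ at recursion depth $j$ returns immediately if $|S|\le1$. Otherwise it does the following.

1. Split $S$ into $A$ and $B$ according to bit $j+1$. Compute $M(A)$ and $M(B)$ recursively.
2. Overlay the two diagrams by (F1).
3. On each constant-complexity piece, compare a lowest function of $A$ with a lowest function of $B$. Erase superfluous edges and vertices to obtain $M(S)$.

Functions $f\in A$ and $g\in B$ **meet** in this call if there is a point at which $f$ is lowest in $A$ and $g$ is lowest in $B$. The meetings can be read off the labels in the overlay, at most nine per cell.

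**Lemma 3** (cf. [13]). *A tournament on $m$ functions creates $O(m\log m)$ overlay cells in expectation and takes $O(m\log^2 m)$ expected time.*

*Proof.* We first show that a call on a given set $S$ creates $O(|S|)$ overlay cells in expectation. By (F1), it suffices to count crossings between edges of $M(A)$ and $M(B)$. By symmetry, we count only those at which the envelope of $B$ is not above that of $A$.

Let $e$ be an edge of $M(R)$ for some $R\subseteq S$, with label $\{f,g\}$. Define two subsets of $S$.

- $D(e)$ consists of $f$, $g$ and, for each endpoint of $e$ in the interior of its bisector arc, the third function that ties with them there. This function exists by maximality of $e$, and it is unique by general position.
- $C(e)$ consists of the functions of $S\setminus\{f,g\}$ that are at most $f$ somewhere on $e$.

For every $R\subseteq S$, $e$ is an edge of $M(R)$ exactly when $D(e)\subseteq R$ and $C(e)\cap R=\emptyset$. Put $d_e=|D(e)|\le4$ and $w_e=|C(e)|$. If $R$ contains each function of $S$ independently with probability $p$, then $e$ appears in $M(R)$ with probability $p^{d_e}(1-p)^{w_e}$.

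Every counted crossing on an edge $e$ of $M(A)$ lies on the bisector of two functions of $C(e)$. So $e$ carries $O(w_e^2)$ such crossings. Since $w^2(2/3)^w\le4$ for all $w\ge0$, their expected total number is at most a constant times
$$
\sum_e w_e^2\,(1/2)^{d_e}(1/2)^{w_e}\;\le\;64\sum_e(1/4)^{d_e}(3/4)^{w_e}.
$$
The last sum is the expected number of edges of $M(R)$ for $p=1/4$, which is $O(|S|)$.

A function takes part in a nontrivial call at depth $j$ only if another function shares its first $j$ bits. Hence the expected total size of the sets in nontrivial calls is at most
$$
m\sum_{j\ge0}\min(1,m2^{-j})=O(m\log m).
$$
Each call splits its set using fresh bits, so the bound on cells follows. The time is $O(\log m)$ per cell. ∎

## 4. Proof of the guard lemma

### The construction

Let $T=\lceil c_1\log m\rceil$ and $L=\lceil c_2T\log m\rceil$, for constants $c_1,c_2$ chosen below. Call $g$ *full* if $|N(g)|=L$.

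> Start with $K=F$ and with every $N(g)$ empty. Repeat the following *round* $T$ times.
>
> 1. Run a tournament on $K$ with fresh random bits. Whenever $g$ and $h$ meet, add $h$ to $N(g)$ unless $g$ is full, and add $g$ to $N(h)$ unless $h$ is full.
> 2. When the tournament has ended, remove all full functions from $K$.
>
> Finally, compute $M(K)$ by one more tournament, without recording meetings.

A function that becomes full keeps playing until the end of the round, and it keeps its set $N(g)$ afterwards.

### Each round makes progress

Fix $h\in F$ and $q\in\mathbb R^2$, and call $g$ *lower* if $g(q)<h(q)$. Between rounds, define
$$
\Phi=\begin{cases}
0&\text{if $h\notin K$ or some lower function guards $h$,}\\
\text{the number of lower functions in $K$}&\text{otherwise.}
\end{cases}
$$
Property (G) holds for the pair $(h,q)$ exactly when $\Phi=0$. Once $\Phi$ is zero, it stays zero.

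The idea is that $h$ is likely to meet a lower function. If the lower functions tend to have room, one of them becomes a guard of $h$. Otherwise many of them become full and leave $K$. Both outcomes reduce $\Phi$.

**Lemma 4.** *Condition on any history after which $\Phi=r\ge1$. The value $\Phi'$ after the next round satisfies $\mathbb E[\Phi']\le 0.9\,r$.*

*Proof.* Choose $k=2^j$ with $2r\le k<4r$. The first $j$ bits of the strings distribute $K$ into $k$ *buckets*. The tournament runs a sub-tournament on each bucket. A function has its meetings inside its bucket before any of its other meetings in this round.

Reveal the strings of all functions except $h$. Call a lower function of $K$ *lonely* if no other lower function is in its bucket. Each of the $r$ lower functions is lonely with probability at least $1-(r-1)/k\ge1/2$.

For a lonely $g$, let $Y(g)$ be the set of functions that $g$ meets inside its bucket if $h$ lands in another bucket. The revealed strings determine $Y(g)$. If instead $h$ lands in the bucket of $g$, two things hold.

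**(i) $g$ meets $h$ inside the bucket.** The function $g$ is the only member of the bucket strictly below $h$ at $q$. So in the call that separates them, each is lowest in its half at $q$.

**(ii) Every other function that $g$ meets inside the bucket belongs to $Y(g)$.** A function that is lowest in its half at some point remains so when $h$ is removed. So every meeting that does not involve $h$ also occurs without $h$.

Call a lonely $g$ *busy* if $|N(g)\cup Y(g)|\ge L$, where $N(g)$ is taken at the start of the round. Otherwise call it *free*. Let $a$ and $b$ be the numbers of busy and free functions. They are determined by the revealed strings, and $\mathbb E[a+b]\ge r/2$.

Now reveal the string of $h$.

- Every busy $g$ ends the round full or as a guard of $h$. If $h$ lands in another bucket, then $g$ meets all of $Y(g)$ and becomes full. Otherwise $g$ meets $h$ by (i), and it records $h$ unless it is already full. Hence $\Phi'\le r-a$ in every outcome.
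- Suppose $h$ lands in the bucket of a free $g$. Then $g$ meets $h$ by (i), and by (ii) it is not full at that moment. So $g$ becomes a guard of $h$, and $\Phi'=0$. The free functions occupy distinct buckets, so this happens with probability $b/k$.

Averaging over the string of $h$, the expectation of $\Phi'$ is at most
$$
(r-a)\Bigl(1-\frac bk\Bigr)\;\le\;\min\Bigl(r-a,\;r-\frac b4\Bigr)\;\le\;r-\frac{a+b}5 .
$$
The first step uses $k<4r$. The second averages the two terms with weights $1/5$ and $4/5$. Averaging over the other strings gives $\mathbb E[\Phi']\le r-r/10$. ∎

### The construction succeeds with probability at least 1/2

Initially $\Phi\le m$. By Lemma 4 and Markov's inequality, (G) fails for a given pair $(h,q)$ with probability at most $0.9^Tm$.

For fixed $h$, this failure event depends on $q$ only through the set of lower functions. That set is constant on each cell of the arrangement of the $m-1$ bisectors involving $h$. By (F3), there are only $O(m^3)$ distinct failure events over all $h$ and $q$. So (G) fails with probability $O(0.9^Tm^4)$, which is at most $1/4$ for large enough $c_1$.

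Let $Z$ be the total number of overlay cells in the $T+1$ tournaments. Lemma 3 gives $\mathbb E[Z]=O(Tm\log m)$, which is at most $mL/400$ for large enough $c_2$. So $Z\le mL/100$ with probability at least $3/4$. Each cell adds at most 18 entries to the sets $N(g)$. In that event, at most $18Z/L\le m/4$ functions become full, and $|K|\ge3m/4$.

Thus, with probability at least $1/2$, both (G) and $Z\le mL/100$ hold. The tournaments take $O(m\log^3 m)$ expected time, including the cost of keeping each $N(g)$ in a search tree.

### Checking the result

We abandon an attempt as soon as it has created more than $mL/100$ overlay cells. If it finishes, we test (G) as follows.

For $h\in K$, let $G_h$ be the set of its guards. Every guard has met $h$, and $h$ never became full. So $G_h\subseteq N(h)$ and $|G_h|<L$. Let $V_h$ be the closed region where $h$ is lowest in $K$. It consists of $s_h$ cells of $M(K)$, where $\sum_h s_h=O(m)$.

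Property (G) says that, for each $h\in K$, the region where $h$ is lowest in $G_h\cup\{h\}$ is contained in $V_h$. Compute $M(G_h\cup\{h\})$ by Lemma 3, in expected time $O(L\log^2L)=O(L\log m)$. Overlay it with $V_h$ and inspect the labels. This overlay has $O((s_h+1)L)$ cells. Summing over $h$, the test takes $O(mL\log m)=O(m\log^3m)$ expected time.

We repeat independent attempts until one passes. The expected number of attempts is at most two.

The space is always $O(mL)$. In the construction this follows from the cap on overlay cells. In the test, each tournament has at most $\min(m,L)$ players, so each of its overlays has $O(mL)$ cells, as does the overlay with $V_h$. This proves Lemma 2. ∎

## 5. Proof of Theorem 1

Apart from calls to Lemma 2, the data structure is deterministic.

### The structure

We keep *blocks* numbered $0,1,2,\dots$, all initially empty. Block $i$ is built by applying Lemma 2 to a set $F_i$. It stores:

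- the resulting subset $K_i$ and the sets $N_i(g)$, where $N_i(g)=\emptyset$ for $g\notin F_i$;
- a point location structure for $M(K_i)$;
- a set $A_i\subseteq K_i$ of *residents*.

A deleted function is marked, and it stays in a block until that block is rebuilt. Between operations we maintain the following invariant.

> **(I)** The sets $A_i$ partition the current set of functions. If $h\in A_i$ and $h\in N_i(g)$, then $g$ has not been deleted.

A counter $t$, initially $0$, counts the calls to the following routine.

**Place($h$).** Increment $t$, and let $2^j$ be the largest power of two dividing $t$. Set $X=\{h\}\cup A_0\cup\dots\cup A_j$. For $i=j,j-1,\dots,0$, rebuild block $i$ on $F_i=X$, set $A_i=K_i$, and replace $X$ by $X\setminus K_i$.

The operations are as follows.

**Insert($h$).** Call Place($h$).

**Delete($g$).** Mark $g$ and remove it from its resident set. Let $E=\bigcup_i\bigl(N_i(g)\cap A_i\bigr)$. Remove all functions of $E$ from their resident sets, and then Place each of them. If now $t>2n$, *restart*: empty all blocks, set $t=0$, and Place each of the $n$ current functions.

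**Query($q$).** In every nonempty block, locate $q$ in $M(K_i)$ and collect the functions in the label. Discard the marked ones, and return those of the rest that are lowest at $q$.

### Block sizes

**Lemma 5.** *In every call to Place, $X$ initially has at most $2^{j+1}$ elements and ends empty. Every block satisfies $|F_i|\le2^{i+1}$.*

*Proof.* Suppose that $|X|\le2^{j+1}$ initially. Each rebuild leaves at most a quarter of $X$, so
$$
|F_i|\le 2^{j+1}/4^{\,j-i}\qquad(0\le i\le j). \tag{1}
$$
This is at most $2^{i+1}$, and it is at most $2^i$ when $i<j$. At the end, $|X|\le2^{j+1}/4^{j+1}<1$.

It remains to bound the initial size of $X$, which we do by induction on $t$. Let $t'=t-2^j$, a multiple of $2^{j+1}$. If $t'=0$, all blocks were empty at time $t'$. Otherwise, call $t'$ started at an index greater than $j$. By (1), it left at most $2^j$ residents in blocks $0,\dots,j$ together, namely the members of its set $F_j$.

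The calls strictly between $t'$ and $t$ touch only blocks with index below $j$, and each adds one resident. Deletions otherwise only remove residents. Counting $h$, we get $|X|\le2^j+2^j$. ∎

### Correctness

Place builds blocks from undeleted functions only. By Lemma 5, it makes every member of $X$ a resident of exactly one block. Delete($g$) places again every resident that $g$ guarded in that resident's block. So (I) is preserved.

Let $h$ be lowest at $q$ among the current functions, with $h\in A_i$. Suppose $h$ is not lowest in $K_i$ at $q$. By (G), some $g$ has $g(q)<h(q)$ and $h\in N_i(g)$. By (I), $g$ is a current function, a contradiction. So the query collects $h$. Since it discards all deleted functions, it returns exactly the lowest current ones.

### Query time and space

Between operations, $t\le2n$. A deletion has $|E|\le n$, so $t=O(n)$ during operations as well. Block $i$ can be nonempty only if $2^i\le t$. There are therefore $O(\log n)$ nonempty blocks, and a query takes $O(\log^2n)$ worst-case time by (F2).

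By Lemma 5, $\sum_i|F_i|=O(n)$. So the space is $O(n\log^2n)$.

### Update times

In the first $t$ calls to Place after the counter is set to zero, block $i$ is rebuilt $\lfloor t/2^i\rfloor$ times. Each rebuild takes $O(2^i(i+1)^3)$ expected time. This holds conditionally on the entire past, because Lemma 5 holds for every outcome and the rebuild uses fresh random bits. The total is $O(t\log^4t)$. It therefore suffices to charge the $u$-th call a price of $c\log^4u$, for a suitable constant $c$.

An insertion makes one call and pays $O(\log^4n)$.

In a deletion, each of the $O(\log n)$ blocks contributes $O(\log^2n)$ functions to $E$. So $|E|=O(\log^3n)$, and $E$ can be found in $O(\log^4n)$ time using search trees. Placing these functions costs $O(\log^7n)$.

It remains to pay for restarts. The difference $t-n$ is zero initially and after each restart. An insertion leaves it unchanged, and a deletion raises it by $1+|E|=O(\log^3n)$. For each value $u$ that it reaches in this way, the deletion deposits $c\log^4u$. Since $u\le t=O(n)$, these deposits add $O(\log^7n)$ to the cost of the deletion.

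A restart occurs only when $t-n>n$. By then the deposits for $u=1,\dots,n$ have all been made, and they pay for the $n$ calls to Place in the restart. This proves Theorem 1. ∎
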